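\documentclass{amsart}
\usepackage{amssymb}
\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{{\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\dv}{div}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Weil--Ch\^atelet divisibility for hyperelliptic Jacobians]{Weil--Ch\^atelet divisibility fails for a positive proportion of hyperelliptic Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

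\begin{abstract}
Cassels asked whether locally trivial torsors are divisible in the Weil--Ch\^atelet group. We show that the answer is no for the Jacobians of a positive proportion of the hyperelliptic curves over $\Q$ of each even genus, and that this proportion is bounded below independently of the genus. In odd genus at least $3$ the answer is yes for $100\%$ of the curves. We also show that the local-global principle for divisibility in the Weil--Ch\^atelet group fails for more than half of the curves of each even genus, and for a proportion tending to $100\%$ with the genus.
\end{abstract}

\maketitle

\section{Introduction}

For an abelian variety $A$ over a number field $k$, write $\HH^1(A)$ for the Weil--Ch\^atelet group, which classifies $k$-torsors under $A$. The torsors with a point over every completion make up the Tate--Shafarevich group $\Sha(A)$. Put $\dv\HH^1(A)=\bigcap_{N\ge1}N\HH^1(A)$.

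In 1962 Cassels asked, for elliptic curves, whether $\Sha(A)\subset\dv\HH^1(A)$ \cite[Problem 1.3]{Cassels}. Bashmakov \cite{Bashmakov}, \c Ciperiani and Stix \cite{CS}, and Gillibert and Ranieri \cite{GR} gave conditions on the Galois action on the torsion of an abelian variety under which $\Sha(A)$ is divisible by all powers of a prime $p$ in $\HH^1(A)$. For elliptic curves over $\Q$ this holds whenever $p\ge5$ \cite{PRV}. Creutz \cite{Creutz} showed that the answer can be negative. He found an elliptic curve over $\Q$ for which divisibility by $4$ fails and, for each $p$, abelian varieties for which divisibility by $p$ fails. Further elliptic curves, for $p=2$ and $p=3$, are given in \cite{Creutz2}; see \cite{DP} for a survey.

Creutz's examples are built from special Galois representations on torsion points, and the positive results work by excluding special representations. One might therefore expect the answer to be yes for a typical abelian variety. We show that this expectation is false, already for Jacobians of genus $2$ curves over $\Q$.

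Fix $g\ge2$ and put $n=2g+2$. An integral binary form $f=f_0x^n+\dots+f_nz^n$ with discriminant $\Delta(f)\ne0$ defines a hyperelliptic curve $X_f:y^2=f(x,z)$ of genus $g$, with Jacobian $J_f$. Densities are taken with respect to the height $\max|f_i|$.

\begin{Theorem}\label{Main}
There is an absolute constant $\kappa>0$ such that, for every even $g\ge2$, the set of $f$ with $\Sha(J_f)\not\subset\dv\HH^1(J_f)$ has lower density at least $\kappa$.
\end{Theorem}

\begin{Theorem}\label{Generic}
Let $g\ge2$. For all $f$ outside a set of density $0$, the subgroup $\Sha(J_f)\cap\dv\HH^1(J_f)$ has index at most $2$ in $\Sha(J_f)$, and it has index $1$ if $g$ is odd.
\end{Theorem}

Thus Cassels' question has a positive answer for almost all hyperelliptic Jacobians of genus $g\ge2$ if and only if $g$ is odd. The stronger local-global principle for divisibility, studied in \cite{CS,Creutz2}, fails for most curves of even genus.

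\begin{Theorem}\label{LocalGlobal}
Let $g\ge2$ be even. Consider the set of $f$ for which there are $m\ge1$ and a class in $\HH^1(J_f)$ that is divisible by $2^m$ over every completion of $\Q$, but not over $\Q$. Its lower density is at least $37/64$, and tends to $1$ as $g\to\infty$.
\end{Theorem}

None of these results assumes that $\Sha$ is finite. Almost all of the Jacobians in question have geometric endomorphism ring $\Z$. An explicit curve with $\Sha(J)\not\subset\dv\HH^1(J)$ is $y^2=-(x^6+x+2)$.

The obstruction comes from the torsor of theta characteristics, a class in $\HH^1(J[2])$. Poonen and Rains \cite{PR}, following Atiyah \cite{Atiyah}, observed that this class is trivial at the unramified places. It can be nontrivial at the primes of bad reduction. Our starting point is that, away from $2$, this disappears on passing to $J[2^m]$ for a large $m$ depending on the curve. Together with Creutz's criterion and the work of Poonen and Stoll \cite{PS}, this shows that, under a condition at $2$, a positive answer to Cassels' question forces the Cassels--Tate pairing to be alternating (Theorem \ref{Alternating}). For a fixed genus we then use the odd Jacobians of \cite{PS}. The bound uniform in $g$ comes instead from locally soluble curves, and relies on the Selmer set average of Bhargava, Gross and Wang \cite{BGW}. Theorem \ref{Generic} follows from a monodromy computation showing that generically there is no other obstruction.

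\section{Theta characteristics and divisibility}

For a finite Galois module $M$ over $k$, let $\Sha^i(M)\subset\HH^i(k,M)$ be the subgroup of classes that are trivial at every place. Let $A$ be a principally polarized abelian variety over $k$, identified with its dual. The Cassels--Tate pairing $\langle\ ,\ \rangle$ on $\Sha(A)$ has as kernel the maximal divisible subgroup. Creutz's criterion \cite[Theorem 4]{Creutz} says that, for $T\in\Sha(A)$ and $N\ge1$,
\begin{equation}\label{criterion}
T\in N\HH^1(A)\iff T\text{ is orthogonal to the image of }\Sha^1(A[N])\to\Sha(A).
\end{equation}

The line bundles on $A_{\bar k}$ inducing the polarization form a torsor under $A$, whose class we denote by $c$. The symmetric ones form a torsor under $A[2]$, whose class $\theta\in\HH^1(A[2])$ maps to $c$. Poonen and Stoll \cite[Corollary 2 and Theorem 5]{PS} proved that
\begin{equation}\label{self}
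c\in\Sha(A)\quad\text{and}\quad\langle T,T\rangle=\langle T,c\rangle\ \text{ for all }T\in\Sha(A).
\end{equation}
Let $\theta_m$ be the image of $\theta$ in $\HH^1(A[2^m])$. We say that $\theta$ \emph{dies at} a place $v$ if its image in $\HH^1(k_v,A[2^\infty])$ is zero.

\begin{Lemma}\label{key}
If $\theta$ dies at every place above $2$, then $\theta_m\in\Sha^1(A[2^m])$ for all sufficiently large $m$.
\end{Lemma}

\begin{proof}
The torsor defining $\theta$ is isomorphic to the set of quadratic forms $A[2]\to\F_2$ whose associated bilinear form is the Weil pairing (see \cite[Section 3]{PR}). Every symplectic automorphism $\sigma$ of $A[2]$ fixes such a form. Indeed, if $q$ is any one of them, then $q\circ\sigma-q$ is linear and vanishes on $\ker(\sigma-1)$. So it equals $\ell\circ(\sigma-1)$ for a linear form $\ell$, and $q-\ell$ is fixed. Taking $\sigma$ to be Frobenius, we see that $\theta$ is trivial at every finite place where $A[2]$ is unramified.

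Finitely many places remain. As cohomology commutes with direct limits, it is enough to show that $\theta$ dies at each $v\nmid2$. Since $c$ is trivial at $v$, the restriction of $\theta$ is the Kummer class of a point $P\in A(k_v)$, well defined modulo $2A(k_v)$. The group $A(k_v)$ is the product of a $2$-divisible group and a finite $2$-group, also when $v$ is archimedean. We may therefore take $P$ to be killed by some $2^b$. The restriction of $\theta_{b+1}$ is then the Kummer class of $2^bP=0$ for multiplication by $2^{b+1}$.
\end{proof}

\begin{Theorem}\label{Alternating}
Let $A$ be a principally polarized abelian variety over a number field $k$, and suppose that $\theta$ dies at every place above $2$. The following hold for all sufficiently large $m$.
\begin{enumerate}
\item If $T\in\Sha(A)\cap2^m\HH^1(A)$, then $\langle T,T\rangle=0$. In particular, $\Sha(A)\not\subset2^m\HH^1(A)$ unless $c$ lies in the maximal divisible subgroup of $\Sha(A)$.
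\item If $\theta\ne0$ and $A(k)[2]=0$, then some class in $\HH^1(A)$ is divisible by $2^m$ over every completion of $k$, but not over $k$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Lemma \ref{key}, $c$ lies in the image of $\Sha^1(A[2^m])$. So (1) follows from \eqref{criterion} and \eqref{self}.

In (2), the kernel of $\HH^1(A[2])\to\HH^1(A[2^m])$ is a quotient of $A(k)[2^{m-1}]=0$. Hence $\theta_m$ is a nonzero element of $\Sha^1(A[2^m])$. By Poitou--Tate duality there is a nonzero $b\in\Sha^2(A[2^m])$. The map $\HH^2(k,A)\to\prod_v\HH^2(k_v,A)$ is injective \cite[Theorem I.6.26]{ADT}, so $b$ maps to zero in $\HH^2(k,A)$. Thus $b$ is the image of some $T\in\HH^1(A)$ under the connecting map of the Kummer sequence. Over $k$ and over each $k_v$, the kernel of this map consists of the multiples of $2^m$. So $T$ has the required property.
\end{proof}

\begin{Remark}
Suppose in (2) that $c=0$, as happens for the Jacobian of a curve with a rational point. Then $\theta$ is the Kummer class of some $P\in A(k)$, and $\theta_m$ is that of $2^{m-1}P$. This point is divisible by $2^m$ everywhere locally but not globally, so the local-global principle of Dvornicich and Zannier \cite{DZ} fails as well.
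\end{Remark}

\begin{Remark}
The use of local torsion points to kill a class at a higher level is taken from \cite[Section 3]{Creutz}, where a class in $\HH^1(E[2])$ becomes locally trivial in $\HH^1(E[4])$ for a particular elliptic curve $E$. Lemma \ref{key} places no restriction on the global Galois image, at the cost of giving no bound on $m$.
\end{Remark}

\section{The examples of fixed even genus}\label{fixed}

Choose a Weierstrass point $\omega$ of $X_f$, and let $\xi\in\HH^1(J_f[2])$ be the class of the cocycle $\sigma\mapsto[\sigma\omega-\omega]$. Its image in $\HH^1(J_f)$ is the class of $\Pic^1_{X_f}$. For a Jacobian, $\theta$ is the class of the torsor of theta characteristics. Since $(g-1)\omega$ is a theta characteristic, $\theta=(g-1)\xi$. In this section and the next $g$ is even, so that
\[\theta=\xi\qquad\text{and}\qquad c=[\Pic^1_{X_f}].\]

The class $\xi$ is trivial over a field of characteristic $0$ exactly when $f$ has a factor of odd degree or is a constant times a product of two conjugate forms over a quadratic extension \cite[Lemma 11.2]{PSch}. By Hilbert irreducibility, $f$ has Galois group $S_n$ outside a set of density $0$. For such $f$ we have $\theta\ne0$ and $J_f(\Q)[2]=0$.

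Let $\mathcal G$ be the set of $f$ whose reduction modulo $2$ has an irreducible factor of odd degree and multiplicity one.

\begin{Lemma}\label{at2}
If $f\in\mathcal G$, then $\theta$ is trivial over $\Q_2$. The density of $\mathcal G$ is at least $37/64$, and tends to $1$ as $g\to\infty$.
\end{Lemma}

\begin{proof}
By Hensel's lemma, $f\in\mathcal G$ has a factor of odd degree over $\Q_2$. Now take distinct closed points of $\PP^1_{\F_2}$ of odd degrees $d_i$, with $2\sum d_i\le n+1$. The restrictions of $f$ to their first order neighbourhoods are independent and uniformly distributed. So the density of those $f$ with a simple zero at none of them is $\prod(1-2^{-d_i}+4^{-d_i})$. The three rational points give $27/64$. The product can be made arbitrarily small when $n$ is large, because the sum of $2^{-\deg P}$ over the points $P$ of odd degree diverges.
\end{proof}

Theorem \ref{LocalGlobal} follows from Lemma \ref{at2} and Theorem \ref{Alternating}(2). We turn to Theorem \ref{Main}.

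\begin{Theorem}\label{Examples}
Let $g\ge2$ be even. Suppose that $f\in\mathcal G$ is negative definite, and that for no odd prime $p$ is the reduction of $f$ a square in $\overline{\F}_p[x,z]$. Then $\Pic^1_{X_f}$ lies in $\Sha(J_f)$ but not in $\dv\HH^1(J_f)$.
\end{Theorem}

\begin{proof}
A place $v$ is called deficient if $X_f$ has no $\Q_v$-rational divisor of degree $g-1$. By \cite[Theorem 11]{PS}, $\langle c,c\rangle\in\Q/\Z$ is half the number of deficient places. Here $g-1$ is odd and $X_f$ has a rational divisor of degree $2$. So $v$ is deficient exactly when $X_f$ has no point of odd degree over $\Q_v$.

The real place is deficient. The prime $2$ is not, since there is a Weierstrass point of odd degree over $\Q_2$. For odd $p$ the reduction of $y^2=f$ is geometrically integral. It therefore has a smooth point over $\F_{p^j}$ for all large odd $j$, and this point lifts. Hence $\langle c,c\rangle=1/2$, and Theorem \ref{Alternating}(1) applies by Lemma \ref{at2}.
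\end{proof}

To count these forms we use Ekedahl's sieve, in the following form \cite[Lemmas 20 and 21]{PS}. Suppose we are given a cone in $\R^{n+1}$ and a subset of $\Z_p^{n+1}$ for each $p$, all with boundary of measure zero. Suppose that for large $p$ the subset contains every form whose reduction is not a square over $\overline{\F}_p$. Then the density of the integral forms lying in all these sets is the product of the local measures. The sieve applies because the squares have codimension $g+1\ge2$.

Of the $p^{2g+3}$ forms over $\F_p$, exactly $p^{g+2}$ are squares over $\overline{\F}_p$. Let $s_g>0$ be the proportion of negative definite forms in $[-1,1]^{n+1}$. The forms in Theorem \ref{Examples} then have density at least
\begin{equation}\label{bound}
\frac{37}{64}\,s_g\prod_{p\text{ odd}}(1-p^{-g-1})\ \ge\ \frac{37}{64}\cdot\frac{8}{7\zeta(3)}\,s_g\ >\ \frac{s_g}{2}.
\end{equation}

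\begin{Remark}
The numerical estimate $s_2\approx0.098$ of \cite{PS} makes the middle term of \eqref{bound} a little more than $5\%$ in genus $2$.
\end{Remark}

\begin{Remark}
Theorem \ref{Examples} applies to $y^2=-(x^{2g+2}+x+2)$ for every even $g\ge2$. The right side is negative on $\R$ and has a simple zero at $0$ modulo $2$. In odd characteristic, an identity $x^{2g+2}+x+2=(x^{g+1}+r)^2$ with $\deg r\le g$ is impossible, since $2x^{g+1}r+r^2$ is either zero or of degree at least $g+1$.
\end{Remark}

\section{The examples of large even genus}

In view of \eqref{bound}, it remains to prove Theorem \ref{Main} for large $g$. Let $\mathcal L$ be the set of $f$ for which $X_f$ has points everywhere locally. Bhargava, Gross and Wang \cite{BGW} showed that $c\notin2\Sha(J_f)$ for a positive proportion of $f\in\mathcal L$, using an appendix by T.~and V.~Dokchitser in which the parity of the Selmer rank is varied by twisting. We follow their argument. To make it uniform in $g$ we twist only by $-1$, which preserves the height.

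Let $r(f)$ be the $\Z_2$-corank of the $2^\infty$-Selmer group of $J_f$. For a place $v$, and $f$ with coefficients in $\Q_v$, put
\[\varepsilon_v(f)=\dim_{\F_2}J_f(\Q_v)\big/\operatorname{Norm}J_f(\Q_v\otimes\Q(i)).\]
We use the following three results.
\begin{enumerate}
\item[(A)] \cite[Theorem 6]{BGW} The average over $f\in\mathcal L$ of the number of everywhere locally soluble $2$-coverings of $\Pic^1_{X_f}$ is at most $2$. This number is $\#\Sel_2(J_f)$ if $c\in2\Sha(J_f)$, and $0$ otherwise.
\item[(B)] \cite[Section 2]{Morgan} If $f$ and $-f$ both lie in $\mathcal L$, then $r(f)+r(-f)\equiv\sum_v\varepsilon_v(f)\pmod 2$.
\item[(C)] (The tail estimate of \cite{BSW}.) For fixed $n$, the upper density of the set of $f$ such that $p^2\mid\Delta(f)$ for some prime $p>M$ tends to $0$ as $M\to\infty$.
\end{enumerate}

We also need two local facts. First, $\varepsilon_v$ is locally constant on $\{\Delta\ne0\}$. Indeed, over this base the norm is a smooth proper morphism of abelian schemes, so its image on $\Q_v$-points is open and closed. Local sections through a set of coset representatives in one fibre therefore stay inequivalent in nearby fibres, and by properness they still represent every coset.

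Second, if $p\equiv3\pmod4$ and $\Phi$ is the component group of the N\'eron model at $p$, then
\begin{equation}\label{Phi}
\varepsilon_p(f)=\dim_{\F_2}\Phi(\F_p)\big/\operatorname{Norm}\Phi(\F_{p^2})
\end{equation}
by \cite[Section 4]{Mazur}. If $p\equiv1\pmod4$, then $\varepsilon_p(f)=0$. For odd $p$ with $p^2\nmid\Delta(f)$, the model $y^2=f$ is regular with geometrically integral special fibre. So $\Phi=0$ and $\varepsilon_p(f)=0$.

\begin{Lemma}\label{parity}
There is an absolute constant $\kappa_1>0$ such that the set $\mathcal E$ of $f\in\mathcal L$ with $r(f)$ even has lower density at least $\kappa_1$.
\end{Lemma}

\begin{proof}
Let $\mathcal S$ be the set of $f$ such that $f_0f_n<0$, the reduction of $f$ modulo $2$ has a simple zero in $\PP^1(\F_2)$, and for each $p\ge5$ the form $f$ takes both a nonzero square value and a nonsquare value modulo $p$. For $f\in\mathcal S$ the curves $X_f$ and $X_{-f}$ have points over $\Q_v$ for all $v\ne3$.

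The conditions at $\infty$ and $2$ have measures $1/2$ and $37/64$. For $p\ge5$, let $u_p$ be the measure of the set where the condition at $p$ fails. The values of $f(x,1)$ at $\min(p,n+1)$ points of $\F_p$ are independent and uniformly distributed. Hence
\[u_p\le17/25\qquad\text{and}\qquad u_p\le2(2/3)^{\min(p,n+1)}.\]
If $f$ is not a square over $\overline{\F}_p$, then Weil's bound gives $\bigl|\sum_{a\in\F_p}\bigl(\frac{f(a,1)}{p}\bigr)\bigr|\le(n-1)\sqrt p$. This is less than $p-n$ when $p>n^2$. For such $p$ the condition fails only for squares, and $u_p\le p^{-g-1}$. Thus $\sum u_p$ is bounded independently of $g$. By the sieve, $\mathcal S$ has a density $\beta$ that is bounded below by a positive absolute constant.

Call a form $h$ over $\F_3$ \emph{good} if $xzh$ is squarefree. In each positive degree the proportion of good forms is at least
\[\frac49-\frac29-\sum_{d\ge2}\frac{3^d}{d}\,3^{-2d}\ \ge\ \frac5{36}.\]
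Here we start from the forms prime to $xz$ and remove those divisible by the square of some other irreducible form. Define subsets of $\Z_3^{n+1}$ by
\begin{align*}
U_0&=\{f: f\equiv xzh\bmod3\text{ with $h$ good}\},\\
U_1&=\{f: f\equiv xz^2h\bmod3\text{ with $h$ good},\ f_0\equiv0\bmod27,\ f_1\equiv3\bmod9\}.
\end{align*}
Both have measure at least $\mu=5/(36\cdot27^2)$. A form in either set has a linear factor over $\Q_3$, so $X_f$ and $X_{-f}$ have $\Q_3$-points. On $U_0$ the reduction is good and $\varepsilon_3=0$. On $U_1$, the two roots of $f(1,z)$ that reduce to $0$ have valuations $1$ and at least $2$. The special fibre is therefore irreducible with a single node, of thickness $2$. So $\Phi=\Z/2\Z$, and $\varepsilon_3=1$ by \eqref{Phi}.

Fix $M>3$, and let $\eta(f)\in\{0,1\}$ be the parity of the sum of the $\varepsilon_v(f)$ over $v=\infty$ and the primes $v\le M$ other than $3$. By local constancy and the sieve, the set of $f\in\mathcal S$ with $f\in U_{1-\eta(f)}$ has density at least $\beta\mu$. For such $f$ the full sum $\sum_v\varepsilon_v(f)$ is odd, unless $p^2\mid\Delta(f)$ for some $p>M$. Let $M\to\infty$ and apply (C) and (B). We find that the set of $f$ with $\pm f\in\mathcal L$ and $r(f)+r(-f)$ odd has lower density at least $\beta\mu$. For each such $f$, one of $\pm f$ lies in $\mathcal E$. So $\mathcal E$ has lower density at least $\beta\mu/2$.
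\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Let $f\in\mathcal L$ have Galois group $S_n$. Then $\theta$ is a nonzero element of $\Sel_2(J_f)$, so this group has order at least $2$. There are no deficient places, so $\langle c,c\rangle=0$. By \cite[Theorem 8]{PS}, the quotient of $\Sha(J_f)$ by its maximal divisible subgroup then has even $2$-rank. As $J_f(\Q)[2]=0$, it follows that $\dim\Sel_2(J_f)\equiv r(f)\pmod2$. Hence $\#\Sel_2(J_f)\ge4$ if $f\in\mathcal E$.

Let $\mathcal N$ be the set of $f\in\mathcal L$ with $c\notin2\Sha(J_f)$, and let $|\cdot|$ count the forms of height at most $B$ in a set. By (A),
\[2\,|\mathcal L\smallsetminus\mathcal N|+2\,|\mathcal E\smallsetminus\mathcal N|\le2\,|\mathcal L|+o(B^{n+1}).\]
Thus $|\mathcal E|\le2|\mathcal N|+o(B^{n+1})$, and $\mathcal N$ has lower density at least $\kappa_1/2$. By Lemma \ref{at2}, $\mathcal N\cap\mathcal G$ has lower density at least $\kappa_1/4$ for all large even $g$. Theorem \ref{Alternating}(1) gives $\Sha(J_f)\not\subset\dv\HH^1(J_f)$ for each $f$ in this set. The finitely many remaining $g$ are covered by \eqref{bound}.
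\end{proof}

\section{The proof of Theorem \ref{Generic}}

Now let $g\ge2$ be of either parity. We prove the following more precise statement.

\begin{Theorem}\label{Precise}
For all $f$ outside a set of density $0$ the following holds. If $g$ is even and $\theta$ dies at $2$, then
\[\Sha(J_f)\cap\dv\HH^1(J_f)=\{T\in\Sha(J_f):\langle T,T\rangle=0\}.\]
In all other cases $\Sha(J_f)\subset\dv\HH^1(J_f)$.
\end{Theorem}

By \eqref{self} the displayed group is the orthogonal complement of $c$. Since $2c=0$, it has index at most $2$, and Theorem \ref{Generic} follows.

We recall the monodromy of the family $X_f$. Take as base point a form with real roots $\omega_1<\dots<\omega_n$, and let $\Lambda=\HH_1(X_f(\C),\Z)$. The preimage of $[\omega_i,\omega_{i+1}]$ gives a class $\delta_i\in\Lambda$ for $1\le i\le2g+1$. The classes $\delta_1,\dots,\delta_{2g}$ form a basis, and $\delta_i\cdot\delta_j=0$ unless $|i-j|=1$. With suitable orientations,
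\begin{equation}\label{relation}
\delta_1+\delta_3+\dots+\delta_{2g+1}=0.
\end{equation}
The half twist exchanging $\omega_i$ and $\omega_{i+1}$ acts by $\tau_i(w)=w+(w\cdot\delta_i)\delta_i$. By A'Campo \cite{ACampo}, the group generated by the $\tau_i$ contains the principal congruence subgroup of level $2$ in $\Sp(\Lambda)$. In particular it contains $-1$, which is the monodromy obtained by scaling $f$. So it is the whole geometric monodromy group. Let $\Gamma$ be its closure in $\Sp(\Lambda\otimes\Z_2)$.

We will use the following consequence of Chebotarev's theorem. If $Z$ is a cocycle representing a class in $\Sha^1(M)$, then
\begin{equation}\label{cheb}
Z(\sigma)\in(\sigma-1)M\quad\text{for every $\sigma$ in the absolute Galois group.}
\end{equation}
In particular, $Z$ factors through the image of Galois in $\operatorname{Aut}(M)$.

\begin{Lemma}\label{image}
For all $f$ outside a set of density $0$:
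\begin{enumerate}
\item the $2$-adic Galois image of $J_f$ contains $\Gamma$ as a normal subgroup, under an identification of the Tate module with $\Lambda\otimes\Z_2$ given by a path to the base point;
\item $\Sha^1(J_f[N])=0$ for all odd $N$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Outside a thin set, the $2$-adic Galois image of a fibre is the full arithmetic monodromy group of the family, and thin sets have density $0$ \cite[\S10.6 and \S13]{Serre}. This gives (1).

For (2) we use \cite[Theorem 1.1]{LSTX}. It implies that if a family of principally polarized abelian varieties over an open subset of $\PP^n_\Q$ has adelic monodromy group $H$ open in $\GSp_{2g}(\widehat\Z)$, then for a set of rational points of density $1$ the Galois image contains the closed commutator subgroup of $H$. Apply this to the Jacobians of $y^2=f/f_0$. By A'Campo's theorem $H$ is open and contains $\prod_{p\text{ odd}}\Sp_{2g}(\Z_p)$. This product is topologically perfect, and a quadratic twist does not change the commutator subgroup of the Galois image. So for almost all $f$ the Galois image of $J_f$ contains the product. Its image on $J_f[N]$ then contains the central element $-1$, and so has trivial first cohomology for odd $N$. Now use \eqref{cheb}.
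\end{proof}

\begin{Lemma}\label{cocycle}
Suppose that $f$ satisfies Lemma \ref{image}(1), and put $W=J_f[2^\infty]$. For every $m$, the image of $\Sha^1(J_f[2^m])$ in $\HH^1(\Q,W)$ is contained in the subgroup generated by the image of $\xi$. If $g$ is odd, it is zero.
\end{Lemma}

\begin{proof}
Let $G$ be the $2$-adic Galois image, and identify $W$ with $\Lambda\otimes\Q_2/\Z_2$. By \eqref{cheb}, a class in $\Sha^1(J_f[2^m])$ gives a cocycle $Z:G\to W$ with $Z(\sigma)\in(\sigma-1)W$ for all $\sigma$. This property is unchanged on adding a coboundary. In particular $Z(\tau_i)=a_i\delta_i$ with $a_i\in\Q_2/\Z_2$.

The intersection form is unimodular, so there is a unique $w\in W$ with $w\cdot\delta_i=a_i$ for all $i\le2g$. Subtracting its coboundary, we may assume that $Z(\tau_i)=0$ for $i\le2g$. Since $-1$ is central in $G$, the cocycle $2Z$ is the coboundary of some $w'\in W$. Then $w'$ is fixed by $\tau_1,\dots,\tau_{2g}$, so $w'=0$. Hence $Z(\tau_{2g+1})$ is $0$ or $\frac12\delta_{2g+1}$.

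The cocycle $\xi(\sigma)=[\sigma\omega_n-\omega_n]$ factors through $G$, because the action on $J_f[2]$ determines the permutation of the roots. It vanishes on $\tau_1,\dots,\tau_{2g}$, and $\xi(\tau_{2g+1})=[\omega_{n-1}-\omega_n]=\frac12\delta_{2g+1}$. So $Z$ agrees on $\Gamma$ with $0$ or with $\xi$. As $\Gamma$ is normal in $G$ and $W^\Gamma=0$, restriction from $\HH^1(G,W)$ to $\HH^1(\Gamma,W)$ is injective. This proves the first claim.

Now let $g$ be odd. Put $e_j=(-1)^j$ and $\gamma=\prod_{j=0}^g\tau_{2j+1}^{e_j}\in\Gamma$, so that $\xi(\gamma)=\frac12\delta_{2g+1}$. It is enough to show that $\xi(\gamma)\notin(\gamma-1)W$. Suppose that $\xi(\gamma)=(\gamma-1)w$, and put $b_j=w\cdot\delta_{2j+1}$. The $\delta_{2j+1}$ are mutually orthogonal, so
\[\sum_{j=0}^ge_jb_j\,\delta_{2j+1}=\tfrac12\delta_{2g+1}.\]
Since $\delta_1,\delta_3,\dots,\delta_{2g-1}$ are part of a basis, \eqref{relation} shows that there is $t\in\Q_2/\Z_2$ with $e_jb_j=t$ for $j<g$ and $e_gb_g=t+\frac12$. Therefore $\sum b_j=t\sum e_j+\frac12=\frac12$. But \eqref{relation} gives $\sum b_j=0$, a contradiction.
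\end{proof}

\begin{proof}[Proof of Theorem \ref{Precise}]
Let $f$ be as in Lemma \ref{image}, and let $R\subset\Sha(J_f)$ be the subgroup generated by the images of all the groups $\Sha^1(J_f[N])$. By \eqref{criterion}, $\Sha(J_f)\cap\dv\HH^1(J_f)$ is the orthogonal complement of $R$. Only powers of $2$ contribute to $R$, and their contribution factors through $\HH^1(\Q,W)$.

If $g$ is odd, then $R=0$ by Lemma \ref{cocycle}. If $g$ is even and $\theta=\xi$ does not die at $2$, then its image in $\HH^1(\Q,W)$ is not locally trivial, and the same lemma gives $R=0$. If $g$ is even and $\theta$ dies at $2$, then Lemmas \ref{key} and \ref{cocycle} show that $R$ is generated by $c$. The theorem now follows from \eqref{self}.
\end{proof}

\end{document}
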